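\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\textnormal{\textsc{on}}}
\newcommand{\off}{\textnormal{\textsc{off}}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\EOL}{\textnormal{\textsc{End-of-Line}}}

\title{One Private Chore Makes Dividing Bads Hard:\\ Polynomial Inapproximability and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study competitive equilibrium for divisible chores with linear disutilities. When all chores are owned equally, the problem has a fully polynomial-time approximation scheme. In the general exchange model it is PPAD-hard at inverse-polynomial accuracy, by a reduction that uses forbidden assignments and an elaborate pattern of ownership. This leaves open where between the two models the hardness begins, and how severe it is.

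We show that a single chore suffices. Suppose that all disutilities are finite, one chore belongs to one agent, and every other chore is owned equally by the $n$ agents. Then it is PPAD-hard to clear the market even within a factor $n^{c}$, for an absolute constant $c>0$, and even if agents may choose chores that are a factor $n^c$ from their best. In particular, endowment matrices of rank one admit an approximation scheme, while those of rank two admit no constant-factor approximation unless PPAD $=$ FP.

We also determine the exact threshold. If the private chore is at most $\eta$ times as burdensome as an equal share of some common chore, then every factor above $\sqrt{1+\eta}$ is achievable in polynomial time and every factor below it is PPAD-hard.
\end{abstract}

\section{Introduction}

In chore division, $n$ agents must share out $m$ divisible tasks that none of them wants to do. Agent $i$ suffers disutility $d_{ij}>0$ per unit of chore $j$. A competitive equilibrium attaches a payment to each chore. Every agent earns, in the least painful way, enough to pay for the chores she owns, and all chores get done. If everything is owned equally, this is \emph{competitive equilibrium with equal incomes} (CEEI), whose outcomes are envy-free and Pareto optimal~\cite{BMSY17,BMSY19}. The \emph{Fisher} model allows unequal but fixed shares, and the \emph{exchange} model allows arbitrary ownership.

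For goods, even the exchange model is solvable in strongly polynomial time~\cite{GV19}. For chores, the models separate. CEEI and Fisher markets have a potential function, which leads to approximation schemes~\cite{BCM22,CGMM22,CKMN24} and places exact computation in CLS. Exact computation in Fisher markets was recently shown to be CLS-complete~\cite{KMN26,LMT26}. For the exchange model, Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM20} gave sufficient conditions for existence and proved PPAD-hardness under them. They later stated the hardness for inverse-polynomial accuracy~\cite{CGMM22}. Their hard markets are very far from CEEI. Each agent may perform only two chores, and the ownership pattern encodes an entire polymatrix game.

Consider the opposite extreme. A group shares all its chores equally, except that one member has a chore of her own. Only one number is now unknown, the ratio of her income to everyone else's. It is tempting to search for this ratio by bisection, solving a Fisher market at each step.

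The obstacle is visible with two agents and two chores of unit supply. Let $d_{11}=d_{22}=1$ and $d_{12}=d_{21}=3$, and let the agents earn $e$ and $1-e$. The equilibrium prices of the first chore are
\[
\tfrac34 \ \ \text{for } e\le\tfrac34,\qquad\quad e\ \ \text{for } \tfrac14\le e\le\tfrac34,\qquad\quad \tfrac14\ \ \text{for } e\ge\tfrac14 .
\]
This curve folds back twice, so no choice of equilibrium depends continuously on $e$. Bisection may end at a jump rather than at a solution. One could still hope that a single parameter is too little to cause real difficulty.

\medskip
\noindent{\bf Question 1.} How much private ownership can a market have before equilibria become hard to approximate? Does it help if every agent is able to do every chore?
\medskip

There is also a simple fallback, which is to fix the incomes in advance and solve one Fisher market.

\medskip
\noindent{\bf Question 2.} Can an efficient algorithm obtain a better approximation than this fallback?
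\medskip

We show that one private chore already makes the problem PPAD-hard, with finite disutilities and even for approximation within a polynomial factor. We also show that in these markets the fallback has the best possible worst-case guarantee, unless PPAD $=$ FP.

\subsection{Model and Notation}

Agent $i\in[n]$ owns $w_{ij}\ge0$ units of chore $j$, and the \emph{supply} of $j$ is $s_j=\sum_i w_{ij}>0$. All disutilities $d_{ij}$ are positive and finite, and all data are rationals written in binary. At prices $p$, the \emph{income} that agent $i$ must earn is $\sum_j w_{ij}p_j$. Her \emph{wage} is her best payment per unit of disutility,
\[
\beta_i=\max_j\ p_j/d_{ij}.
\]
Thus $p_j\le\beta_i d_{ij}$ for all $i$ and $j$, and equality means that $j$ has minimum pain per buck for $i$.

\begin{problem}\label{prob:main}\textbf{(Approximate Chore Division)}

\noindent\textbf{Given:} Disutilities $d$, endowments $w$, and factors $K,\gamma\ge1$.\\
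\textbf{Find:} A nonzero price vector $p\ge0$ and an allocation $X\ge0$ such that
\begin{enumerate}
\item $X_{ij}>0$ only if $p_j\ge\beta_id_{ij}/\gamma$,
\item $\sum_j X_{ij}p_j=\sum_j w_{ij}p_j$ for every agent $i$, and
\item $s_j/K\le\sum_iX_{ij}\le Ks_j$ for every chore $j$.
\end{enumerate}
\end{problem}

We call a solution a \emph{$(K,\gamma)$-equilibrium}, and a \emph{$K$-equilibrium} when $\gamma=1$. A $1$-equilibrium is an exact competitive equilibrium. One always exists here, since finite disutilities satisfy both sufficient conditions of~\cite{CGMM20}. A $K$-equilibrium is the $(1-\epsilon)$-equilibrium of~\cite{CGMM20} with $K=1/(1-\epsilon)$.

Another common notion~\cite{CGMM22} clears the market exactly and lets earnings deviate from incomes by a factor $K$. Rescaling each bundle turns such a solution into a $K$-equilibrium, so our hardness results apply to it. Our algorithm produces solutions of this stronger kind as well.

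\medskip
\noindent{\bf Markets with One Private Chore.} In such a market, a chore $*$ belongs entirely to one agent, the \emph{owner}. Every other chore is \emph{common}, meaning $w_{ij}=s_j/n$ for all $i$. The endowment matrix then has rank at most two, whereas rank one is the Fisher model. We say that the private chore has \emph{size at most $\eta$} if there is a common chore $j$ with
\[
s_*\,d_{i*}\ \le\ \eta\cdot\frac{s_j}{n}\,d_{ij}\qquad\text{for all } i\in[n].
\]
In words, nobody finds the whole private chore more than $\eta$ times as burdensome as an equal share of $j$.

\subsection{Technical Overview}

\subsubsection{Hardness with One Private Chore}

Our first result answers Question 1.

\begin{theorem}\label{thm:poly}
There is an absolute constant $c>0$ such that finding an $(n^c,n^c)$-equilibrium is PPAD-hard in $n$-agent markets with one private chore and finite disutilities.
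\end{theorem}

The proof gives $c=1/1216$, which we have not tried to optimize. The disutilities in the hard markets are powers of two with polynomially bounded exponents.

The usual reductions for exchange markets route the wires of a cyclic circuit through the endowments. We have only one such wire, and the rest of the market is a Fisher market, in which approximate equilibria are easy to find. We therefore use the wire to control a \emph{clock}, and let the rest of the market run a reversible computation as the clock advances. The reduction has three parts.

\paragraph{Sets of Configurations.} A memory cell in our market has three equilibrium states: two stable ones, $0$ and $1$, and an unstable one, $\bot$, between them. We cannot exclude $\bot$, because unstable equilibria are valid solutions. So at a typical clock reading, all $3^k$ configurations of $k$ cells are equilibria of the memory. We keep a set $H$ of configurations, which changes with the clock.

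Tilting a cell towards a value $b\in\{0,1\}$ makes its other two states merge and vanish. While they are absent, we may add both to $H$ or remove both from $H$. Such a \emph{move} preserves the signed count $\sum_{\xi\in H}(-1)^{\#\{\text{cells equal to }\bot\text{ in }\xi\}}$. This count is $1$ for the set of all configurations and $0$ for the empty set. From an \EOL{} instance we build a short sequence of sets that leads from the first to the second. Every step but one is a move. The two sets in the remaining step, the \emph{seam}, must therefore differ, and every configuration on which they differ solves the instance.

\paragraph{Closing the Loop.} The clock is the owner's wage. The private chore is expensive when the current configuration lies in $H$ and cheap when it does not. If it is expensive, the owner must earn more, which forces the clock to its lowest reading. If it is cheap, the clock is forced to its highest reading. Neither case is consistent, so in equilibrium membership in $H$ must be ambiguous. We show that this happens only at the seam.

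\paragraph{Negation.} Raising one agent's wage can only raise the earnings available to others, so our gadgets compute only monotone functions. We obtain negation from the unstable state of an auxiliary cell, an \emph{inverter}, which moves down when its input moves up. An inverter also has two stable states in which it ignores its input. We assign these states to $H$ or its complement by a decision list, in a way that is compatible with all moves.

\subsubsection{The Approximation Threshold}

The same reduction is precise enough to answer Question 2.

\begin{theorem}\label{thm:threshold}
Fix rationals $\eta>0$ and $K\ge1$, and consider markets with one private chore of size at most $\eta$. If $K>\sqrt{1+\eta}$, a $K$-equilibrium can be computed in polynomial time. If $K<\sqrt{1+\eta}$, finding one is PPAD-hard.
\end{theorem}

The owner's income is between $1$ and $1+\eta$ times the common income. The algorithm fixes it near the geometric mean of these values and solves a Fisher market. In the reduction, the earnings available to the owner are held near the same mean, and her income switches between the two extremes. Any factor below $\sqrt{1+\eta}$ is then enough to tell which way the clock must move. In particular, a private chore of any fixed positive size rules out a polynomial-time approximation scheme unless PPAD $=$ FP.

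\subsection{Further Related Work}

Exact equilibria of Fisher markets with chores can be found efficiently when the number of agents or chores is fixed~\cite{BS24}, or when the \emph{disutility} matrix has rank at most two~\cite{KMN26}. With piecewise-linear preferences the Fisher model is PPAD-hard~\cite{CGMM21}. For goods with piecewise-linear utilities, hardness is known for a small constant clearing error~\cite{DFHM24}. The reduction in~\cite{CGMM20} follows the method of Chen, Paparas and Yannakakis~\cite{CPY17}, which we do not use. Our question about the rank of the endowments is analogous to the study of bimatrix games of low rank~\cite{AGMS11,Meh14}.

Several of our ingredients are borrowed. Describing prices through wages is the viewpoint of the dual Eisenberg--Gale program~\cite{CKMN24}. Computing a successor and then erasing the predecessor is Bennett's technique~\cite{Ben73}, and Rubinstein~\cite{Rub16} used a version of \EOL{} with local steps. Storing every bit with its complement is the standard way to make a circuit monotone~\cite{Gol77}. Switching a bistable element by deforming its potential goes back to Landauer~\cite{Lan61}. Our moves resemble the cancellation of pairs of cells in discrete Morse theory~\cite{For98}.

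\paragraph{Organization of the Paper.} Section~\ref{sec:moves} builds the sequence of sets. Section~\ref{sec:network} implements it in an abstract network, and Section~\ref{sec:market} realizes that network as a market and proves Theorem~\ref{thm:poly}. Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}.

\section{From End-of-Line to a Sequence of Moves}\label{sec:moves}

This section is purely combinatorial. We start from the defining problem of PPAD.

\begin{problem}\textbf{(End-of-Line)}~\cite{Pap94}

\noindent\textbf{Given:} Circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$ with $P(\mathbf 0)=\mathbf 0\ne S(\mathbf 0)$.\\
\textbf{Find:} A string $u$ with $P(S(u))\ne u$, or a string $v\ne\mathbf 0$ with $S(P(v))\ne v$.
\end{problem}

A \emph{cell} takes a value in $\{0,\bot,1\}$, ordered by $0<\bot<1$. A \emph{configuration} assigns a value to every cell, and $\All$ is the set of all configurations. The \emph{positive literals} on a cell $q$ are $[q\ge\bot]$ and $[q=1]$. The \emph{negative literals} are $[q=0]$ and $[q\le\bot]$. A \emph{term} is a satisfiable conjunction of literals, and a \emph{formula} is a disjunction of terms. We view a formula both as a set of configurations and as a $\{0,1\}$-valued function. We always represent $\All$ by the single empty term and $\emptyset$ by the formula with no terms.

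\begin{definition}
Let $q$ be a cell and let $\varphi$ be a formula on the other cells. Two sets $H,H'$ are \emph{linked by the move $(q,\varphi)$} if the following hold for every assignment $y$ to the other cells, with $b=\varphi(y)$:
\begin{itemize}
\item[\textup{(M1)}] $(y,b)\in H$ if and only if $(y,b)\in H'$;
\item[\textup{(M2)}] each of $H$ and $H'$ contains both or neither of $(y,\bot)$ and $(y,1-b)$.
\end{itemize}
\end{definition}

The definition is symmetric in $H$ and $H'$, and it is preserved by complementing both sets. The next observation is immediate from it.

\begin{observation}\label{obs:impose}
If membership in $L$ does not depend on $q$, then $L$ and $L\cap\{q=\varphi\}$ are linked by $(q,\varphi)$.
\end{observation}

We call this move \emph{imposing} the equation $q=\varphi$.

\subsection{Memory Cells}

\begin{lemma}\label{lem:memory}
Given an \EOL{} instance, we can construct in polynomial time a set of \emph{memory cells}, one of which is called $g$, and a sequence of formulas on them from $\All$ to $\emptyset$, with the following properties.
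\begin{enumerate}
\item All consecutive pairs but one are linked by given moves. From any configuration in the symmetric difference of the remaining pair, the \emph{seam}, we can read off a solution.
\item In each move $(q,\varphi)$, either $\varphi=[g\le\bot]$ or all literals of $\varphi$ have the form $[q'=1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a control cell $g$, two flag cells $f,\bar f$, and two registers $A,B$ of $2\ell$ cells each. A register \emph{holds} $u\in\{0,1\}^\ell$ if its cells contain the bits of $u$ and their complements. The equations of the flags are $f=[g=1]$ and $\bar f=[g\le\bot]$.

The \emph{forward circuit} reads the flags and $A$. If $A$ holds $u$, it outputs $S(u)$ when $(f,\bar f)=(1,0)$ and $u$ when $(f,\bar f)=(0,1)$, together with the complement of every output bit. By De Morgan's laws it can be built from AND and OR gates of fan-in two. The \emph{backward circuit} is defined in the same way from the flags, $B$ and $P$. Each gate gets its own cell, with equation $q=[q'=1]\wedge[q''=1]$ or $q=[q'=1]\vee[q''=1]$. We build two chains of moves.

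\smallskip
\emph{Forward chain.} Start from $\All$, and impose constant equations that make $A$ hold $\mathbf 0$. Call the result $L$. Next pass to
\[
L_F=\{A\text{ holds some }u,\text{ and either }g=1\text{, or }g=\bot\text{ and }u\ne\mathbf 0\}.
\]
These sets are linked by $(g,\varphi_0)$, where $\varphi_0$ says that all complement cells of $A$ equal $1$. There are three cases to check.
\begin{itemize}
\item If $A$ holds $\mathbf 0$, then $b=1$. The value $g=1$ is in both sets, and $g=0,\bot$ are in $L$ only.
\item If $A$ holds $u\ne\mathbf 0$, then $b=0$. The value $g=0$ is in neither set, and $g=\bot,1$ are in $L_F$ only.
\item If $A$ holds no string, then no value of $g$ is in either set.
\end{itemize}
Now impose the equations of the flags, then those of the forward gates in topological order, then equations that copy the forward outputs into $B$, and finally those of the backward gates. Each time, the current set does not yet involve the cell being defined, so Observation~\ref{obs:impose} applies. Call the result $M_F$.

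\smallskip
\emph{Backward chain.} Start from $\emptyset$, which is linked by the move $(g,0)$ to
\[
L_B=\{B\text{ holds some }v\ne\mathbf 0\text{, and }g\in\{\bot,1\}\}.
\]
Impose the equations of the flags, those of the backward gates, equations that copy the backward outputs into $A$, and those of the forward gates. Call the result $M_B$.

\smallskip
\emph{The seam.} In both $M_F$ and $M_B$ we have $g\ne0$, and all flags and gates satisfy their equations. The configurations with $g=\bot$ are the same in both sets, namely those in which $A$ and $B$ hold the same nonzero string. So let $g=1$.

In a configuration of $M_F\setminus M_B$, the registers hold $u$ and $S(u)$, and either $P(S(u))\ne u$ or $S(u)=\mathbf 0$. In the latter case $u\ne\mathbf 0=P(S(u))$. Either way $u$ is a solution. In a configuration of $M_B\setminus M_F$, the registers hold $P(v)$ and $v\ne\mathbf 0$, and $S(P(v))\ne v$. So $v$ is a solution.

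Follow the backward chain from $\emptyset$ to $M_B$, cross the seam to $M_F$, and follow the forward chain in reverse to $\All$. The required sequence consists of the \emph{complements} of these sets. Each nonempty set in the chains is an intersection of polynomially many conditions. Each condition involves at most three cells, or is one of ``not ($g=\bot$ and $A$ holds $\mathbf 0$)'' and ``$B$ does not hold $\mathbf 0$''. The violation of any such condition is a disjunction of $O(1)$ terms. Hence the complements have formulas of polynomial size.
\end{proof}

\subsection{Inverter Cells}

For each memory cell $q$ we add two \emph{inverters}, $z_{q,0}$ and $z_{q,\bot}$. They will evaluate the literals $[q=0]$ and $[q\le\bot]$ while their own value is $\bot$. List them as $z_1,\dots,z_M$, and note that $M$ is even.

For $0\le k\le M$ and a formula $D$ on the memory cells, define the set $H(k,D)$ by a decision list. If some of $z_1,\dots,z_k$ differs from $\bot$, a configuration belongs to $H(k,D)$ exactly when the first such inverter equals $1$. Otherwise it belongs exactly when its memory part is in $D$. We use the formula for $H(k,D)$ with the terms
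\begin{align}
&[z_1\ge\bot]\wedge\dots\wedge[z_{j-1}\ge\bot]\wedge[z_j=1] &&\text{for } j\le k, \label{eq:list}\\
&[z_1\ge\bot]\wedge\dots\wedge[z_k\ge\bot]\wedge C &&\text{for each term $C$ of } D. \notag
\end{align}

\begin{observation}\label{obs:list}
The sets $H(k-1,\All)$ and $H(k,\emptyset)$ are linked by $(z_k,1)$. The sets $H(k-1,\emptyset)$ and $H(k,\All)$ are linked by $(z_k,0)$. If a move links $D$ and $D'$, then it links $H(M,D)$ and $H(M,D')$.
\end{observation}

\begin{proof}
Consider the first two statements. Unless $z_1=\dots=z_{k-1}=\bot$, the two sets agree and do not depend on $z_k$. If these inverters all equal $\bot$, the allowed values of $z_k$ change from $\{0,\bot,1\}$ to $\{1\}$ in the first statement, and from $\emptyset$ to $\{\bot,1\}$ in the second. Both changes satisfy (M1) and (M2). For the last statement, the two sets agree and do not depend on the memory cells unless all inverters equal $\bot$. In that case they reduce to $D$ and $D'$.
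\end{proof}

Since $M$ is even, $M$ moves lead from $\All=H(0,\All)$ to $H(M,\All)$. We then run through $H(M,D)$ for the formulas $D$ of Lemma~\ref{lem:memory}. Another $M$ moves lead from $H(M,\emptyset)$ to $H(0,\emptyset)=\emptyset$. Denote the whole sequence by
\[
\All=H_0,\ H_1,\ \dots,\ H_T=\emptyset,
\]
and call the passage from $H_{t-1}$ to $H_t$ \emph{step $t$}. The first and last $M$ steps are \emph{outer}. They move an inverter with a constant $\varphi$, and their formulas contain only positive literals. The other steps are \emph{inner}. Each of them moves a memory cell or is the seam.

\section{Running the Sequence in a Push Network}\label{sec:network}

We now isolate the behavior that the market will provide, and show that it suffices to solve \EOL. Throughout, $\zeta=1/100$.

\subsection{Push Networks}

A \emph{push network} has variables, each with a \emph{rank} in $\{1,\dots,7\}$. A \emph{point} assigns a position $x_v\ge0$ to every variable $v$. A \emph{rule} consists of a \emph{target} variable $v$, an interval $[a,a']$ with $0\le a<a'$, and a set of \emph{conditions} ``$x_u\ge c$'' on distinct variables $u\ne v$. All numbers $a,a',c$ are multiples of $\zeta$, and $c>0$. We say that the rule \emph{pushes $v$ on $[a,a']$}.

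A condition is \on{} if $x_u\ge c+\zeta$ and \off{} if $x_u\le c-\zeta$. It may be neither. A set of conditions, or a rule, is \on{} if all its conditions are \on, and \off{} if at least one is \off. If a construction places two conditions on the same variable, we keep the one with larger $c$, which changes neither status. A condition is \emph{weak} if $u$ has higher rank than the target, and \emph{strong} otherwise.

Two variables are special. The \emph{clock} $\theta$ is the target of no rule, all conditions on it are weak, and it comes with a positive integer $\Theta$. The \emph{output} $\omega$ occurs in no condition. The rules with target $\omega$ are the \emph{output rules}, and their interval is $[0,1]$.

\begin{definition}\label{def:balanced}
A point $x$ is \emph{balanced} if the following hold.
\begin{itemize}
\item[\textup{(B1)}] If a rule that pushes $v$ on $[a,a']$ is \on, then $x_v\notin[a,a']$.
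\item[\textup{(B2)}] If $v\notin\{\theta,\omega\}$ and $x_v>\zeta$, then some rule that is not \off{} either pushes $v$ on an interval $[a,a']$ with $a-\zeta\le x_v\le a'+\zeta$, or has a strong condition $x_v\ge c$ with $|x_v-c|<\zeta$.
\item[\textup{(B3)}] If some output rule is \on, then $x_\theta\le\zeta$. If all output rules are \off, then $x_\theta>\Theta$.
\end{itemize}
\end{definition}

Informally, variables sink towards $0$ unless a rule pushes them up. They can rest only at $0$ or where a push is about to begin or end. A strong condition also pushes back on the variable that it reads, near the threshold.

\subsection{The Gadgets}

The variables are the cells of Section~\ref{sec:moves}, the clock, the output, and a \emph{mirror} $\mu$. Their ranks are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
7&6&5&4&3&2&1\\ \hline
\theta&\mu&g&\text{inverters of }g&\text{other memory cells}&\text{other inverters}&\omega
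\end{array}
\]
Set $G=T+4$ and $\Theta=G+1$.

\paragraph{Mirror Gadget.} For every multiple $k$ of $\zeta$ in $[1,G]$, a rule with condition $x_\theta\ge k$ pushes $\mu$ on $[G-k,G]$. The mirror will lie close to $G-x_\theta$, which lets us bound the clock from above as well as below. We call $\tau=x_\theta-3$ the \emph{time}. The \emph{window} $\langle a,a'\rangle$ is the pair of conditions
\[
x_\theta\ge a+3\qquad\text{and}\qquad x_\mu\ge T+1-a'.
\]

\paragraph{Literals.} Positions near $0$, in $[1,2]$, and above $3$ will represent the values $0$, $\bot$ and $1$. We translate literals into conditions by
\[
\begin{array}{ll}
[q\ge\bot]\ \mapsto\ x_q\ge0.4, \qquad\qquad & [q=0]\ \mapsto\ x_{z_{q,0}}\ge1.5,\\[2pt]
{[q=1]}\ \mapsto\ x_q\ge2.4, & [q\le\bot]\ \mapsto\ x_{z_{q,\bot}}\ge1.5 .
\end{array}
\]

\paragraph{Cell Gadgets.} For a cell $q$, remove from $[-1,T+0.5]$ the open interval $(t-0.75,t-0.25)$ for every step $t$ that moves $q$. The remaining closed intervals give the \emph{hold windows} of $q$. There are three kinds of rules.
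\begin{itemize}
\item \emph{Hold rules.} For each hold window of $q$, a rule with that window pushes $q$ on $[2,3]$.
\item \emph{Input rules.} For each hold window of $z_{q,0}$, a rule with that window and the condition $x_q\ge0.6$ pushes $z_{q,0}$ on $[1,3]$. The inverter $z_{q,\bot}$ has the same rules with the condition $x_q\ge2.6$.
\item \emph{Drive rules.} If step $t$ is the move $(q,\varphi)$, then for each term of $\varphi$, a rule with the conditions of that term and the window $\langle t-0.9,t-0.1\rangle$ pushes $q$ on $[0,3]$.
\end{itemize}

\paragraph{Output Gadget.} For each $t$ and each term of $H_t$, there is an output rule with the conditions of that term and the window $\langle t-0.6,t+0.6\rangle$. One more output rule, the \emph{top rule}, has the single condition $x_\mu\ge T+1$.

\medskip
The network has polynomial size. By the table of ranks and part 2 of Lemma~\ref{lem:memory}, every strong condition belongs to a drive rule and has the form $x_q\ge2.4$ for a memory cell $q$.

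\subsection{Balanced Points Lie at the Seam}

Fix a balanced point $x$. We first locate the clock.

\begin{lemma}\label{lem:clock}
No output rule is \on, and some output rule other than the top rule is not \off. Moreover $0<\tau<T$. A window $\langle a,a'\rangle$ is \on{} if $a+3\zeta\le\tau\le a'-3\zeta$, and it is \off{} if $\tau\le a-3\zeta$ or $\tau\ge a'+3\zeta$.
\end{lemma}

\begin{proof}
Since $H_T$ has no terms, every output rule has a condition $x_\mu\ge c$ with $c\ge1.4$. Suppose some output rule is \on. Then $x_\theta\le\zeta$ by (B3), so all mirror rules are \off{} and $x_\mu\le\zeta$ by (B2). This makes every output rule \off, a contradiction. Suppose next that all output rules are \off. Then $x_\theta>G+1$, so the mirror rule with $k=G$ is \on{} and $x_\mu>G$ by (B1). This makes the top rule \on, again a contradiction.

So some output rule is not \off, and the top rule is not \on. This gives $1.39<x_\mu<T+1.01$. By (B2), some $k$ satisfies $x_\theta>k-\zeta$ and $x_\mu\ge G-k-\zeta$, and hence $x_\theta+x_\mu>G-2\zeta$. Now let $k$ be the least multiple of $\zeta$ with $k\ge G-x_\mu$. Then $k\in[1,G]$ and $x_\mu\in[G-k,G]$. By (B1) this mirror rule is not \on, so $x_\theta<k+\zeta<G-x_\mu+2\zeta$. Altogether,
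\[
|x_\mu-(T+1-\tau)|<2\zeta .
\]
This proves the statement about windows, and shows that $-0.03<\tau<T$. The output rule of $H_0=\All$ has only the window $\langle-0.6,0.6\rangle$ as its conditions. It is not \on, so $\tau>0.57$. Therefore the top rule is \off.
\end{proof}

Choose $t\in[T]$ with $\tau\in[t-1,t]$. The cell moved in step $t$ is \emph{active}, and all other cells are \emph{idle}. At the seam all cells are idle. Lemma~\ref{lem:clock} gives the following facts.
\begin{itemize}
\item[(W1)] Every idle cell has a hold window that is \on. All drive rules of steps other than $t$ are \off.
\item[(W2)] For the active cell, a hold window is \on{} or the drive window of step $t$ is \on. The first holds when $\tau\le t-0.78$ or $\tau\ge t-0.22$, and the second when $t-0.87\le\tau\le t-0.13$.
\item[(W3)] Among the windows of $H_0,\dots,H_T$, all are \off{} except possibly those of $H_{t-1}$ and $H_t$. At least one of these two is \on.
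\item[(W4)] If neither of these two windows is \off, then $t-0.63<\tau<t-0.37$. We call this an \emph{overlap}. In an overlap, the drive window of step $t$ is \on{} and all hold windows of the active cell are \off.
\end{itemize}

By (W1) and (B1), no idle cell lies in $[2,3]$. A strong condition in a rule that is not \off{} reads an idle cell at threshold $2.4$. So the second alternative of (B2) never applies, and
\begin{equation}\label{eq:idle}
x_q\in[0,0.01]\cup[0.99,2)\cup(3,\infty)\qquad\text{for every idle cell }q .
\end{equation}

Define the \emph{rounded configuration} $\xi$ by giving $q$ the value $0$ if $x_q<0.5$, the value $\bot$ if $0.5\le x_q<2.5$, and the value $1$ otherwise. Call the value $0$ \emph{possible} for $q$ if $x_q<0.61$, the value $\bot$ possible if $0.39<x_q<2.61$, and the value $1$ possible if $x_q>2.39$. A configuration is possible if all its values are. Then $\xi$ is possible, and by~\eqref{eq:idle} each idle cell has exactly one possible value.

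\begin{claim}\label{cl:inverters}
If step $t$ is inner, then all inverters have value $\bot$ in $\xi$.
\end{claim}

\begin{proof}
In an inner step all inverters are idle. Suppose $z_j$ is the first one whose value is not $\bot$. If its value is $1$, then by~\eqref{eq:idle} the conditions of the $j$-th term in~\eqref{eq:list} are \on. This term occurs in both $H_{t-1}$ and $H_t$, so by (W3) an output rule is \on. If its value is $0$, note that every term of $H_{t-1}$ and $H_t$ contains a positive literal on $z_j$ or a literal $[z_i=1]$ with $i<j$. By~\eqref{eq:idle} and (W3), all output rules other than the top rule are \off. Both cases contradict Lemma~\ref{lem:clock}.
\end{proof}

\begin{claim}\label{cl:reading}
Let $C$ be a term of $H_{t-1}$, of $H_t$, or of the formula $\varphi$ of step $t$. If $\xi$ satisfies $C$, then the conditions of $C$ are \on. If the conditions of $C$ are not \off, then some possible configuration satisfies $C$.
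\end{claim}

\begin{proof}
First consider a single literal. For positive literals, both statements follow directly from the thresholds. Negative literals occur only if step $t$ is inner. In that case consider an inverter $z$ of $q$, with input threshold $c\in\{0.6,2.6\}$. It is idle, and $x_z\in[0.99,2)$ by Claim~\ref{cl:inverters}.

If $x_q\ge c+\zeta$, an input rule of $z$ is \on, so $x_z<1$ by (B1). If $x_q\le c-\zeta$, only hold rules can support $z$ in (B2), so $x_z\ge1.99$. Thus the condition for $[q=0]$ is \on{} when $x_q\le0.59$ and \off{} when $x_q\ge0.61$. The condition for $[q\le\bot]$ is \on{} when $x_q\le2.59$ and \off{} when $x_q\ge2.61$. Both statements follow for negative literals too.

The first statement extends to terms at once. For the second, fix a cell. Its possible values form an interval of $\{0,\bot,1\}$, and so do the values satisfying each literal of $C$ on that cell. These intervals meet pairwise, because $C$ is satisfiable and each literal holds for some possible value. Hence they have a common value.
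\end{proof}

\begin{claim}\label{cl:active}
Suppose step $t$ is a move $(q,\varphi)$, and let $b=\varphi(\xi)$. Then either $b$ is the only possible value of $q$, or all possible values of $q$ lie in $\{\bot,1-b\}$. In an overlap, the first case holds.
\end{claim}

\begin{proof}
The formula $\varphi$ involves only idle cells, so it equals $b$ on every possible configuration.

Let $b=1$. By Claim~\ref{cl:reading}, the conditions of some term of $\varphi$ are \on. By (W2), a hold rule or a drive rule of $q$ is \on, so $x_q\notin[2,3]$. Either $x_q>3$ and only $1$ is possible, or $x_q<2$ and $1$ is not possible. In an overlap the drive rule is \on, so $x_q>3$.

Let $b=0$. By Claim~\ref{cl:reading} and (W1), all drive rules of $q$ are \off. By (B2), either $x_q\le0.01$ and only $0$ is possible, or $x_q\ge0.99$ and $0$ is not possible. In an overlap the hold and input rules of $q$ are also \off, so $x_q\le0.01$.
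\end{proof}

\begin{lemma}\label{lem:network}
At every balanced point, the memory part of $\xi$ yields a solution of the \EOL{} instance.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clock} and (W3), an output rule of $H_{t'}$ is not \off{} for some $t'\in\{t-1,t\}$. By Claim~\ref{cl:reading}, some possible configuration $\xi'$ lies in $H_{t'}$. Also, the window of $H_{t''}$ is \on{} for some $t''\in\{t-1,t\}$. No output rule is \on, so Claim~\ref{cl:reading} gives $\xi\notin H_{t''}$. The configurations $\xi$ and $\xi'$ agree on all idle cells.

Suppose step $t$ is a move $(q,\varphi)$. If $t'=t''$, then $\xi\ne\xi'$. By Claim~\ref{cl:active} their values at $q$ are $\bot$ and $1-b$ in some order, which contradicts (M2). If $t'\ne t''$, we are in an overlap. Then $\xi=\xi'$ has value $b$ at $q$, which contradicts (M1).

So step $t$ is the seam. All cells are idle, so $\xi=\xi'$ lies in exactly one of $H_{t-1}$ and $H_t$. All inverters equal $\bot$ by Claim~\ref{cl:inverters}. The memory part of $\xi$ therefore lies in the symmetric difference of the seam in Lemma~\ref{lem:memory}.
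\end{proof}

\section{Hardness of Finding Equilibrium with One Private Chore}\label{sec:market}

In this section we realize an arbitrary push network as a market. A variable becomes a group of identical agents, and its position is the scaled logarithm of their wage.

\subsection{Agent and Chore Sets}

\paragraph{Parameters.} Let $K,\gamma\ge1$, $\eta>0$ and $0<\delta\le1$ be rationals, put $\lambda=1+\delta$, and assume
\begin{equation}\label{eq:gap}
K^2\gamma^4\lambda^6<1+\eta/\gamma .
\end{equation}
In addition to the rules of the network, we use a \emph{clock rule}. It has no conditions and pushes $\theta$ on $[0,\Theta]$. Property (B1) is not claimed for it.

Let $N$ be a multiple of $200$ that is at least $K$, $\gamma$, $\eta$ and $1/\delta$. We also take $N$ to be at least the number of variables, the number of rules, and one plus every number appearing in a rule. Define
\[
U_v=N^{20\cdot\mathrm{rank}(v)},\qquad \sigma=\frac{\lambda}{\lambda-1}=\sum_{k\ge0}\lambda^{-k},\qquad \Delta=\frac{\zeta N^{20}}{4},\qquad E=\lambda^{\Delta}.
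\]
Since $\lambda^{N}\ge2$, we have $E\ge2^{N^{19}/400}\ge N^{200}$.

\paragraph{Agents.} Each variable $v$ has a group of $m_v$ identical agents, where $m_\omega=N^4$ and $m_v=1$ otherwise. The agent of $\theta$ is the owner. We add further agents, in no group, to make the total $n=N^{152}$. \emph{Every disutility that is not specified below equals $1$.}

\paragraph{Base Chore and Private Chore.} There is a common chore $0$ with supply $n$. The private chore $*$ has supply $\eta$, and its disutility for the group of $\omega$ is $\lambda^{-U_\omega/2}$.

\paragraph{Rule Chores.} Let $R$ be a rule that pushes $v$ on $[a,a']$. Its \emph{participants} are $v$ and the variables in its conditions. Give each participant a set of consecutive positive integers:
\[
I_v=\mathbb Z\cap\big(aU_v,\ (a'+\tfrac\zeta2)U_v\big],\qquad
I_u=\mathbb Z\cap\big((c-\tfrac\zeta2)U_u,\ (c+\tfrac\zeta2)U_u\big]\ \text{ for a condition }x_u\ge c .
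\]
The \emph{strength} of $R$ is $J_R=K\gamma^2\lambda^5$ for the clock rule and $J_R=N^4m_v$ for every other rule. Put $\Lambda_R=J_R|I_v|/\sigma$.

For $r\in[0,1)$ and a participant $u$, let $h_u(r)$ be the $(1+\lfloor r|I_u|\rfloor)$-th smallest element of $I_u$. The vector $(h_u(r))_u$ takes at most $\sum_u|I_u|$ values, each on an interval of $r$. For each value $(h_u)_u$, create a common chore whose supply is $\Lambda_R$ times the length of that interval. Its disutility for the group of each participant $u$ is $\lambda^{-h_u}$.

For every participant $u$ and every $h\in I_u$, the chores of $R$ with $h_u=h$ have total supply $\Lambda_R/|I_u|$. We write $J_{R,u}=\sigma\Lambda_R/|I_u|$, so that $J_{R,v}=J_R$ for the target. We have $J_R\le N^8$, $|I_v|\le NU_v$ and $U_v\le N^{140}$. A condition on $u$ has $|I_u|=\zeta U_u\ge U_u/N$. Hence
\begin{equation}\label{eq:sizes}
\sum_R\Lambda_R\le N^{150},\qquad\text{and}\qquad J_{R,u}\le N^{-10}\ \text{ if the condition on $u$ in $R$ is weak.}
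\end{equation}

The market can be written down in time polynomial in $N$ and the lengths of the parameters. All disutilities are at most $1$. Comparison with the base chore shows that the private chore has size at most $\eta$.

\subsection{Every Equilibrium Gives a Balanced Point}

Fix a $(K,\gamma)$-equilibrium. All wages are positive because $p\ne0$. Every chore is done by someone, so all prices are positive too. We scale the prices so that $p_0=1$.

\begin{observation}\label{obs:prices}
Every wage is at least $1$ and every price is at most $\gamma$. If agent $i$ does some of chore $j$, then $\beta_id_{ij}\le\gamma^2$. Each agent other than the owner has the same income $\bar e\in[1,\lambda]$, and the owner has income $\bar e+\eta p_*$.
\end{observation}

\begin{proof}
We have $\beta_i\ge p_0/d_{i0}=1$. An agent $i$ who does the base chore has $\beta_i\le\gamma$, so $p_j\le\beta_id_{ij}\le\gamma$ for all $j$. If any agent $i$ does chore $j$, then $\beta_id_{ij}\le\gamma p_j\le\gamma^2$. By~\eqref{eq:sizes}, the common chores have total value between $n$ and $n+\gamma N^{150}\le\lambda n$.
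\end{proof}

The agents in the group of $v$ have a common wage $\beta_v$. Define
\[
y_v=\log_\lambda\beta_v\ge0\qquad\text{and}\qquad x_v=y_v/U_v .
\]
We now bound what a group earns from the chores of a rule.

\begin{lemma}\label{lem:lower}
If a rule $R$ that pushes $v$ on $[a,a']$ is \on{} and $x_v\in[a,a']$, then the group of $v$ earns at least $J_R/(K\gamma^2\lambda^2)$.
\end{lemma}

\begin{proof}
Let $j$ be a chore of $R$. Every agent $i$ outside the group of $v$ has $\beta_id_{ij}\ge1$. For a non-participant this is because $d_{ij}=1$. For a condition on $u$ it is because $y_u\ge(c+\zeta)U_u\ge h_u$. Such an agent can do $j$ only if $p_j\ge1/\gamma$.

Let $h^0$ be the least integer with $\lambda^{y_v-h^0}<1/\gamma$. Then $\lambda^{y_v-h^0}\ge1/(\gamma\lambda)$. Also $y_v<h^0\le y_v+\Delta$, since $E\ge\gamma\lambda$. As $2\Delta\le\zeta U_v/2$, the integers $h^0,\dots,h^0+\Delta-1$ all lie in $I_v$.

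A chore whose $h_v$ is among these integers has price at most $\lambda^{y_v-h_v}<1/\gamma$. So only the group of $v$ does it. The group does at least a $1/K$ fraction of its supply, at a price of at least $\lambda^{y_v-h_v}/\gamma$. The earnings are therefore at least
\[
\frac1{K\gamma}\cdot\frac{\Lambda_R}{|I_v|}\cdot\frac1{\gamma\lambda}\sum_{k=0}^{\Delta-1}\lambda^{-k}
=\frac{J_R}{K\gamma^2\lambda}\Big(1-\frac1E\Big)\ \ge\ \frac{J_R}{K\gamma^2\lambda^2}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose $x_u>\zeta$. Then the group of $u$ earns only from rules in which $u$ participates and, if $u=\omega$, from the private chore. From such a rule $R$ it earns at most $K\gamma^2J_{R,u}$. It earns at most $N^{-7}$ from $R$ in each of the following cases:
\begin{enumerate}
\item $R$ has a weak condition on $u$;
\item $R$ is \off;
\item $R$ pushes $u$ on $[a,a']$ and $x_u\notin[a-\zeta,a'+\zeta]$;
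\item $R$ has a condition $x_u\ge c$ and $|x_u-c|\ge\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta_u>E>\gamma^2$. By Observation~\ref{obs:prices}, the group does no chore for which its disutility is $1$. It can do a chore of $R$ only if $\lambda^{y_u-h_u}\le\gamma^2$, and the price of that chore is at most $\lambda^{y_u-h_u}$. Summing a geometric series over the values of $h_u$, these chores have total value at most $\gamma^2\sigma\Lambda_R/|I_u|=\gamma^2J_{R,u}$. Each is done at most $K$ times over, which proves the general bound. Case 1 follows from~\eqref{eq:sizes}.

In cases 2--4, one of two things happens. The first is that $y_u\ge\max I_u+\zeta U_u/2$. Then $\lambda^{y_u-h_u}\ge E^2>\gamma^2$ for every chore of $R$, and the group does none of them. The second is that some participant $u'$, possibly $u$ itself, has $y_{u'}\le\min I_{u'}-\zeta U_{u'}/2$. Then every chore of $R$ has price at most $E^{-2}$, and the earnings are at most $K\Lambda_RE^{-2}\le N^{-7}$.
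\end{proof}

There are at most $N$ rules. So all rules that fall under cases 1--4 together contribute at most $N^{-6}$ to a group's earnings. This is less than $1$ and at most $\delta$.

\begin{lemma}\label{lem:market}
The point $x$ is balanced.
\end{lemma}

\begin{proof}
\emph{(B1).} If this fails for a rule with target $v\ne\theta$, then by Lemma~\ref{lem:lower} the group of $v$ earns at least $N^4m_v/(K\gamma^2\lambda^2)$. Since $K\gamma^2\lambda^3\le8N^3<N^4$, this exceeds $\lambda m_v$. But the income of the group is $m_v\bar e\le\lambda m_v$.

\smallskip
\emph{(B2).} If this fails for $v$, then $x_v>\zeta$ and every rule in which $v$ participates falls under one of the cases of Lemma~\ref{lem:upper}. So the agent of $v$ earns less than $1$, while her income is at least $1$.

\smallskip
\emph{(B3), some output rule is \on.} By (B1), $x_\omega>1$. Hence $\beta_id_{i*}\ge1$ for every agent $i$. Someone does the private chore, so $p_*\ge1/\gamma$, and the owner's income is at least $1+\eta/\gamma$. Suppose $x_\theta>\zeta$. All conditions on $\theta$ are weak, so by Lemma~\ref{lem:upper} she earns at most
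\[
K\gamma^2\cdot K\gamma^2\lambda^5+\delta\ \le\ K^2\gamma^4\lambda^6 .
\]
This contradicts~\eqref{eq:gap}. Therefore $x_\theta\le\zeta$.

\smallskip
\emph{(B3), all output rules are \off.} Suppose $x_\omega>\zeta$. By Lemma~\ref{lem:upper}, the group of $\omega$ earns less than $1$ from rule chores. It earns at most $K\gamma\eta\le N^3$ from the private chore. But its income is at least $N^4$. So $x_\omega\le\zeta$, and
\[
\eta p_*\ \le\ \eta\,\lambda^{(\zeta-1/2)U_\omega}\ \le\ \eta/E\ \le\ \delta .
\]
The owner's income is thus at most $\lambda+\delta\le\lambda^2$. If $x_\theta\le\Theta$, then Lemma~\ref{lem:lower} applied to the clock rule shows that she earns at least $\lambda^3$. Therefore $x_\theta>\Theta$.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Given an \EOL{} instance, build the network of Section~\ref{sec:network}. Let $K\ge100$ be a multiple of $10$, polynomially bounded in the size of the instance, such that $N=K^8$ meets the size requirements of that network. Set $\gamma=K$, $\delta=1$ and $\eta=64K^7\le N$. Then $K^2\gamma^4\lambda^6=64K^6<1+\eta/\gamma$, so~\eqref{eq:gap} holds. The market has $n=K^{1216}$ agents, and hence $K=\gamma=n^{1/1216}$.

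By Lemma~\ref{lem:market}, any $(K,\gamma)$-equilibrium gives a balanced point. Its rounded configuration $\xi$ is computed by comparing each wage $\beta_q$ with the rationals $\lambda^{U_q/2}$ and $\lambda^{5U_q/2}$. By Lemma~\ref{lem:network}, $\xi$ yields a solution of the instance.
\end{proof}

\begin{remark}
The hardness survives large perturbations. Multiply each disutility of a hard market by an arbitrary factor in $[n^{-c/2},n^{c/2}]$. Every $n^c$-equilibrium of the perturbed market is an $(n^c,n^c)$-equilibrium of the original one, so it still solves the \EOL{} instance.
\end{remark}

\section{The Threshold for a Private Chore of Bounded Size}\label{sec:threshold}

It remains to give the matching algorithm. We use the approximation scheme of Chaudhury, Garg, McGlaughlin and Mehta for equal incomes.

\begin{fact}[{\cite[Theorem 1]{CGMM22}}]\label{fact:fptas}
Given finite positive disutilities and $\epsilon>0$, one can compute, in time polynomial in the input size and $1/\epsilon$, prices and an allocation with the following properties. Every chore is allocated exactly, every agent does only chores of minimum pain per buck, and every agent earns between $1-\epsilon$ and $1+\epsilon$.
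\end{fact}

The fact is stated in~\cite{CGMM22} for unit supplies. General supplies are handled by changing units.

\begin{lemma}\label{lem:algorithm}
For fixed $\eta>0$ and $K>\sqrt{1+\eta}$, a $K$-equilibrium of a market with one private chore of size at most $\eta$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix a rational $\kappa=k_1/k_0$ with $\sqrt{1+\eta}\le\kappa<K$, and $\epsilon\in(0,1)$ with $\kappa\frac{1+\epsilon}{1-\epsilon}\le K$. Replace the owner by $k_1$ copies and every other agent by $k_0$ copies. Apply Fact~\ref{fact:fptas} and merge the copies. Every chore is now allocated exactly, and only to agents for whom it has minimum pain per buck.

Let $V$ be the total value of all chores. Define the \emph{quota} of the owner to be $\kappa V/(n-1+\kappa)$, and that of each other agent to be $V/(n-1+\kappa)$. Each agent earns her quota up to a factor $\frac{1+\epsilon}{1-\epsilon}$.

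Let $\bar e$ be the common income at these prices, and let $j$ be the common chore in the definition of size. Some agent $i$ does $j$, so $p_j=\beta_id_{ij}$. Therefore
\[
s_*p_*\ \le\ s_*\beta_id_{i*}\ \le\ \eta\,\frac{s_j}{n}\,p_j\ \le\ \eta\bar e .
\]
So the owner's income is $\rho\bar e$ for some $\rho\in[1,\kappa^2]$, and $V=(n-1+\rho)\bar e$. The ratio of income to quota is
\[
\frac{n-1+\kappa}{n-1+\rho}\ \text{ for the other agents},\qquad\qquad
\frac\rho\kappa\cdot\frac{n-1+\kappa}{n-1+\rho}\ \text{ for the owner}.
\]
The first ratio lies between $1$ and $\kappa/\rho$, and the second between $1$ and $\rho/\kappa$. Both are in $[1/\kappa,\kappa]$. Hence every agent's earnings are within a factor $K$ of her income. Rescaling each bundle so that earnings equal income changes the allocated amount of each chore by a factor of at most $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
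The algorithm is Lemma~\ref{lem:algorithm}. Now suppose $K<\sqrt{1+\eta}$. Take $\gamma=1$ and a rational $\delta\in(0,1]$ with $K^2(1+\delta)^6<1+\eta$, so that~\eqref{eq:gap} holds. Apply the construction of Section~\ref{sec:market} to the network of Section~\ref{sec:network}, with the least admissible $N$. This takes polynomial time and gives a market with one private chore of size at most $\eta$. By Lemmas~\ref{lem:market} and~\ref{lem:network}, every $K$-equilibrium of this market yields a solution of the \EOL{} instance.
\end{proof}

\end{document}
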